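\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[The Ahlfors--Schwarz lemma for unbounded curvature]{The Ahlfors--Schwarz lemma for unbounded curvature and uniqueness for the Gauss curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the curvature of a complete conformal metric may tend to $-\infty$ if the metric is to dominate every conformal pseudometric whose curvature is pointwise smaller and at most $-4$. For a lower bound $-b(r)$ in terms of the distance $r$ of the metric itself, the exact condition is $\int^\infty dr/\sqrt{\log b(r)}=\infty$. Thus curvature of size $\exp(Cr^2)$ is admissible, while the Omori--Yau principle reaches only about $r^2$. For a lower bound $-F(t)$ in terms of the hyperbolic distance $t$, the exact condition is $\int^\infty F(t)e^{-4t}\,dt<\infty$. When either condition fails, the unit disk carries infinitely many complete conformal metrics which obey the bound and have one and the same curvature function $\kappa\le-4$.
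\end{abstract}

\maketitle

\section{Introduction}

By Ahlfors' lemma \cite{Ahl}, the Poincar\'e metric is the largest conformal pseudometric of curvature $\le -4$. Bracci, Kraus and Roth \cite{BKR1,BKR2} have investigated the case of equality at the boundary and have found optimal error terms for it. Their rigidity theory starts from the inequality itself. In this paper we ask for which metrics of variable curvature the inequality is true:

\smallskip
\emph{Let $\lambda(z)\,|dz|$ be a complete conformal metric, and let $\mu(z)\,|dz|$ be a conformal pseudometric with $\kappa_\mu\le\kappa_\lambda$ and $\kappa_\mu\le-4$ at every point. Does it follow that $\mu\le\lambda$?}
\smallskip

There are two reasons for asking this. First, it is the general form of the Schwarz lemma on surfaces. Yau \cite{Yau} proved the inequality when a negative constant separates the two curvatures. Troyanov \cite{Tro} and Ratto, Rigoli and V\'eron \cite{RRV} passed to pointwise comparison, which Osserman \cite{Oss} calls ``the natural culmination of the line of investigation initiated by Ahlfors''. These theorems and their successors \cite{PRS,BMPR} need additional restrictions on the geometry of $\lambda$ at infinity.

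Second, the question governs uniqueness in the Berger--Nirenberg problem, which asks for a complete conformal metric with prescribed curvature $\kappa$, that is, for a complete solution of $\Delta u=-\kappa e^{2u}$. Uniqueness is known to fail in the plane when $\kappa$ decays quickly to $0$, see \cite{CN,HT}. We know of no earlier example of non-uniqueness with $\kappa\le-4$.

We show that the answer is negative in general, and we find the exact growth of the curvature up to which it is positive. We do this for growth measured by $\lambda$ itself (Theorems \ref{thm:A} and \ref{thm:Asharp}) and for growth measured by the Poincar\'e metric (Theorems \ref{thm:B} and \ref{thm:Bsharp}). The main tool is a growth lemma (Lemma \ref{lem:growth}) in which the lower curvature bound enters only through its logarithm.

Section \ref{sec:results} contains the statements and Section \ref{sec:prelims} the background material. The proofs occupy Section \ref{sec:proofs}, and Section \ref{sec:questions} lists some open problems.

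\section{Results}\label{sec:results}

Let $X$ be a Riemann surface. We write $\dd_\lambda$ for the distance induced by a conformal metric $\lambda(z)\,|dz|$ on $X$. If $X$ is hyperbolic, $\dd_X$ denotes the distance of its Poincar\'e metric, normalized to have curvature $-4$.

The curvature bounds in our first result are given by continuous functions $a,b:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:ab}
a\le b,\quad a\text{ is nonincreasing},\quad (1+r)^2a(r)\text{ and }b(r)\text{ are nondecreasing}.
\end{equation}
The main example is $a\equiv4$. We put
$$L(r):=2+\log\frac{b(r)}{a(r)},\qquad I(a,b):=\int_0^\infty\sqrt{\frac{a(r)}{L(r)}}\;dr .$$

\begin{theorem}[The Ahlfors--Schwarz lemma for unbounded curvature]\label{thm:A}
Assume \eqref{eq:ab} and $I(a,b)=\infty$. Let $\lambda(z)\,|dz|$ be a complete conformal metric on $X$, let $q\in X$ and $r:=\dd_\lambda(\cdot,q)$, and suppose that $\kappa_\lambda\ge-b(r)$ outside a compact set. If $\mu(z)\,|dz|$ is a conformal pseudometric on $X$ with
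$$\kappa_\mu\le\min\{\kappa_\lambda,-a(r)\},$$
then either $\mu<\lambda$ everywhere or $\mu\equiv\lambda$.
\end{theorem}

No sign condition is imposed on $\kappa_\lambda$. The integral test cannot be weakened.

\begin{theorem}[Sharpness of Theorem \ref{thm:A}]\label{thm:Asharp}
Assume \eqref{eq:ab} and $I(a,b)<\infty$. Then there is a smooth complete conformal metric $\lambda(z)\,|dz|$ on the unit disk $\D$ such that, with $r=\dd_\lambda(\cdot,0)$,
$$\kappa_\lambda\le-a(r)\ \text{ on }\D,\qquad \kappa_\lambda\ge-b(r)\ \text{ outside a compact set},$$
and there are infinitely many complete conformal metrics $\mu>\lambda$ with $\kappa_\mu\equiv\kappa_\lambda$.
\end{theorem}

\begin{remark}[Comparison with earlier results]
For $a\equiv4$ the condition $I(a,b)=\infty$ reads
\begin{equation}\label{eq:test}
\int^\infty\frac{dr}{\sqrt{\log b(r)}}=\infty .
\end{equation}
So the lemma holds for $b(r)=\exp(Cr^2)$ and fails for $b(r)=\exp(r^{2+\eps})$. To our knowledge, the lower bounds admitted so far grow at most like $r^2$, up to logarithmic factors. This is the range of the Omori--Yau maximum principle.

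For $a(r)=c(1+r)^{-\sigma}$ with $0\le\sigma<2$, Theorem \ref{thm:A} admits $b(r)=\exp(Cr^{2-\sigma})$. For such $a$, Pigola, Rigoli and Setti \cite{PRS} replace the lower curvature bound by a bound $\exp(Cr^{2-\sigma})$ on the \emph{volume} of balls; see also \cite[\S8.5.1]{BMPR}. That hypothesis neither implies ours nor follows from it.
\end{remark}

\begin{remark}[Holomorphic maps]
Let $f$ be a holomorphic map from $X$ into a Riemann surface with a conformal metric $\sigma$. Taking $\mu=f^*\sigma$, we see that under the hypotheses on $\lambda$ in Theorem \ref{thm:A} the map $f$ does not increase lengths, provided that $\kappa_\sigma\circ f\le\min\{\kappa_\lambda,-a(r)\}$.
\end{remark}

In the Berger--Nirenberg problem the metric is the unknown, so one wants a criterion which can be read off from the curvature function alone. Let $F:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing.

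\begin{theorem}[The Ahlfors--Schwarz lemma with a hyperbolic growth condition]\label{thm:B}
Suppose that
\begin{equation}\label{eq:Ftest}
\int_0^\infty F(t)\,e^{-4t}\,dt<\infty .
\end{equation}
Let $X$ be hyperbolic, let $q\in X$, and let $\lambda(z)\,|dz|$ be a complete conformal metric on $X$ with $\kappa_\lambda\ge-4-F(\dd_X(\cdot,q))$. If $\mu(z)\,|dz|$ is a conformal pseudometric on $X$ with $\kappa_\mu\le\min\{\kappa_\lambda,-4\}$, then either $\mu<\lambda$ everywhere or $\mu\equiv\lambda$.
\end{theorem}

\begin{theorem}[Sharpness of Theorem \ref{thm:B}]\label{thm:Bsharp}
If \eqref{eq:Ftest} fails, then there is a smooth function $\kappa$ on $\D$ with $-4-F(\dd_\D(\cdot,0))\le\kappa\le-4$ which is the curvature of infinitely many complete conformal metrics on $\D$.
\end{theorem}

These two theorems immediately give the following.

\begin{corollary}[Uniqueness for the Gauss curvature equation]
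Condition \eqref{eq:Ftest} is equivalent to the following statement: on every hyperbolic Riemann surface $X$, each function $\kappa$ with $-4-F(\dd_X(\cdot,q))\le\kappa\le-4$ is the curvature of at most one complete conformal metric.
\end{corollary}

\begin{remark}[Euclidean form]\label{rem:eucl}
Put $\Phi(\rho):=F(\dd_\D(\rho,0))$ for $0\le\rho<1$. Then \eqref{eq:Ftest} is equivalent to
\begin{equation}\label{eq:Phi}
\int_0^1(1-\rho)\,\Phi(\rho)\,d\rho<\infty .
\end{equation}
Hence on $\D$ the bound
$$|\kappa(z)|\le C(1-|z|)^{-2}\Big(\log\frac{e}{1-|z|}\Big)^{-\gamma}$$
guarantees uniqueness for $\kappa\le-4$ exactly when $\gamma>1$. Conditions like \eqref{eq:Phi} are familiar from the \emph{existence} theory for not necessarily complete solutions, see \cite{KY}. The factor $e^{-4t}$ in \eqref{eq:Ftest} is the same as the error term of the boundary Ahlfors--Schwarz lemma in \cite{BKR2}.
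\end{remark}

\section{Preliminaries}\label{sec:prelims}

We use the conventions of \cite{BKR2}. A conformal pseudometric $\mu(z)\,|dz|$ has a continuous density $\mu\ge0$, which is of class $C^2$ where it is positive. There its curvature is $\kappa_\mu=-\mu^{-2}\Delta\log\mu$, and inequalities for $\kappa_\mu$ are required only there. If $\mu>0$ everywhere, we speak of a conformal metric. A metric is complete if every path which leaves all compact sets has infinite length. We put $\Delta_\lambda:=\lambda^{-2}\Delta$ and $\lambda_\D(z):=1/(1-|z|^2)$.

Suppose that $k:=-\kappa_\mu\ge\max\{0,-\kappa_\lambda\}$. Then $w:=\log(\mu/\lambda)$ satisfies
\begin{equation}\label{eq:w}
\Delta_\lambda w=ke^{2w}+\kappa_\lambda\ge k\,(e^{2w}-1)\qquad\text{on }\{\mu>0\}.
\end{equation}
In particular $\Delta_\lambda w\ge2kw$. If $w\le0$, Hopf's maximum principle \cite[Thm.~3.5]{GT} therefore gives $w<0$ or $w\equiv0$, as in the strong form of Ahlfors' lemma \cite{Hei}. So in Theorems \ref{thm:A} and \ref{thm:B} only the inequality $\mu\le\lambda$ has to be proved.

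For $f\ge0$ on $\D$ let
$$\G f(z):=\frac1{2\pi}\int_\D G(z,\zeta)f(\zeta)\,dA(\zeta),\qquad G(z,\zeta):=\log\Big|\frac{1-\bar\zeta z}{z-\zeta}\Big| .$$
Thus $\Delta\G f=-f$. A Green potential which is not identically infinite has infimum $0$. We also use that
\begin{equation}\label{eq:G}
\G(1_{\{|z|\ge1-t\}})\le t^2/2,\qquad \G(\Delta v)\le m\ \text{ if $v$ is subharmonic and }0\le v\le m .
\end{equation}

Finally, we need two classical facts.

\smallskip\noindent
\emph{Laplacian comparison} \cite{Cal}. Let $\rho$ be the distance from a point in a smooth metric $\sigma$. Suppose that $\{\rho\le s\}$ is compact and that $\kappa_\sigma\ge-1/s^2$ on this set. Then $\Delta_\sigma\rho^2\le2+2\coth1<5$ on $\{\rho<s\}$ in the barrier sense. Hence, if $c>0$ and $w-c\rho^2$ has a local maximum at a point $y$ with $\rho(y)<s$ near which $w$ is $C^2$, then $\Delta_\sigma w(y)\le5c$.

\smallskip\noindent
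\emph{Hall's lemma} (see \cite{MS}). The harmonic measure at $0$ of a compact subset of $\D\setminus\{0\}$ is at least an absolute constant times the length of its radial projection. Consequently there is an absolute constant $C_H$ such that every continuous superharmonic function $g\ge0$ on $\D$ satisfies
\begin{equation}\label{eq:hall}
\big|\{\theta\in[0,2\pi):\ \sup\nolimits_{\rho<1}g(\rho e^{i\theta})>t\}\big|\le C_H\,g(0)/t\qquad(t>0).
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:A}}

We iterate a growth lemma, in the manner of Landis \cite{Lan}. Its proof uses the solution $w$ itself to change the metric, a device known from the theory of stable minimal surfaces \cite{FC}. The new metric has nonnegative curvature where $w$ is close to its maximum. Elsewhere it is so much larger than the old one that its curvature is no longer very negative.

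\begin{lemma}[Growth lemma]\label{lem:growth}
Let $0<a\le b$ and $M>0$ be numbers, and put
$$L:=2+\log(b/a),\qquad s:=4e^{-M/4}/\sqrt{aL}.$$
Let $\lambda(z)\,|dz|$ be a complete conformal metric on $X$, let $x\in X$ and $B:=\{\dd_\lambda(\cdot,x)\le s\}$. Let $w:X\to[-\infty,\infty)$ be continuous, and $C^2$ on $\{w>0\}$. Suppose that $\kappa_\lambda\ge-b$ and $w\le M$ on $B$, and that
$$\Delta_\lambda w\ge\max\{a,-\kappa_\lambda\}\,(e^{2w}-1)\quad\text{on }B\cap\{w>0\}.$$
Then $w(x)\le\big(1-\frac1{4L}\big)M$.
\end{lemma}

\begin{proof}
Put $\delta:=M/(4L)\le M/8$ and assume that $w(x)>M-\delta$. Choose a smooth, concave, nondecreasing function $\chi$ with $\chi(t)=t$ for $t\le M/4$ which is constant for $t\ge M/2$. Then
$$\sigma:=\lambda\exp\big(\chi(M-w)/\delta\big)$$
is a $C^2$ metric, and $\sigma\ge\lambda$ on $B$. With $\chi,\chi',\chi''$ evaluated at $M-w$, its curvature is
$$\kappa_\sigma=e^{-2\chi/\delta}\Big(\kappa_\lambda+\frac{\chi'\Delta_\lambda w-\chi''|\nabla w|_\lambda^2}{\delta}\Big).$$
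At points of $B$ with $w\ge3M/4$ we have $\chi'=1$ and $e^{2w}-1\ge\delta$, so $\kappa_\sigma\ge0$. At all other points of $B$ we have $\chi\ge M/4=L\delta$, so $\kappa_\sigma\ge-be^{-2L}\ge-ae^{-4}$. Since $1/s^2\ge a/8$, it follows that $\kappa_\sigma>-1/s^2$ on $B$.

We may assume that $\sigma$ is smooth. Indeed, the estimates below leave room to replace $\sigma$ by a slightly larger smooth metric which is $C^2$-close to it on $B$.

Let $\rho:=\dd_\sigma(\cdot,x)$. The set $\{\rho\le s\}$ lies in $B$ and is therefore compact. The function $w-\delta\rho^2/s^2$ exceeds $M-\delta$ at $x$ and is at most $M-\delta$ where $\rho=s$. So it attains its maximum over $\{\rho\le s\}$ at a point $y$ with $\rho(y)<s$ and $w(y)>M-\delta$. In particular $\sigma(y)\le e\lambda(y)$, and Laplacian comparison gives
$$\Delta_\lambda w(y)\le\frac{5e^2\delta}{s^2}=\frac{5e^2}{64}\,aMe^{M/2}<\frac35\,aMe^{M/2}.$$
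On the other hand, $\Delta_\lambda w(y)\ge a(e^{3M/2}-1)\ge\frac32aMe^{3M/4}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Replacing $b$ by its maximum with a constant does not affect the condition $I(a,b)=\infty$. So we may assume that $\kappa_\lambda\ge-b(r)$ everywhere. By \eqref{eq:w}, the function $w=\log(\mu/\lambda)$ satisfies
\begin{equation}\label{eq:ineq}
\Delta_\lambda w\ge\max\{a(r),-\kappa_\lambda\}\,(e^{2w}-1)\quad\text{on }\{w>0\}.
\end{equation}
Suppose that $w$ is positive somewhere, and let $M(R):=\max_{\{r\le R\}}w$.

We have $R^2a(R)L(R)\to\infty$ as $R\to\infty$. This is clear if $\inf a>0$, and otherwise it follows from \eqref{eq:ab} because then $L\to\infty$. Hence we can fix $R_*$ such that $M(R_*)>0$ and $4/\sqrt{a(R)L(R)}\le R/2$ for all $R\ge R_*$.

Take any $R_0>R_*$. As long as $R_j\ge R_*$, define
$$R_{j+1}:=R_j-s_j,\qquad s_j:=4e^{-M_j/4}/\sqrt{a_jL_j},$$
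where $M_j,a_j,L_j$ are the values of $M,a,L$ at $R_j$. The steps $s_j$ are bounded below, so there is an $N$ with $R_N<R_*\le R_{N-1}$. Every ball of radius $s_j$ with center in $\{r\le R_{j+1}\}$ lies in $\{r\le R_j\}$. Thus Lemma \ref{lem:growth} yields
\begin{equation}\label{eq:gain}
\frac1{L_j}\le4\,\frac{M_j-M_{j+1}}{M_j}\qquad(0\le j<N).
\end{equation}
Since $R_{j+1}\ge R_j/2$, we have $a_{j+1}\le4a_j$. Also $L_{j+1}\le L_j$ and $M_{j+1}\le M_j$. Therefore
$$\int_{R_{j+1}}^{R_j}\sqrt{\frac aL}\,dr\le s_j\sqrt{\frac{a_{j+1}}{L_{j+1}}}\le\frac{8e^{-M_j/4}}{L_{j+1}} .$$
The right side is always at most $4$. For $j\le N-3$ it is at most $32\int_{M_{j+2}}^{M_{j+1}}e^{-m/4}\,dm/m$ by \eqref{eq:gain}, and then $M_{j+2}\ge M(R_*)$. Summing over $j$, we obtain
$$\int_{R_*}^{R_0}\sqrt{\frac aL}\,dr\le8+32\int_{M(R_*)}^\infty e^{-m/4}\,\frac{dm}m .$$
As $R_0$ is arbitrary, this contradicts $I(a,b)=\infty$.
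\end{proof}

\begin{remark}[A maximum principle]
The proof shows that every solution of \eqref{eq:ineq} is nonpositive. Let $\lambda$ be complete with $\kappa_\lambda\ge-b(r)$, where $b\ge1$ satisfies \eqref{eq:test}, and let $u\in C^2(X)$ be bounded above. Then there are points $z_n$ with
$$u(z_n)\to\sup u,\qquad\Delta_\lambda u(z_n)\le\tfrac1n\max\{1,-\kappa_\lambda(z_n)\}.$$
Otherwise $w=u-\sup u+\gamma$ would satisfy \eqref{eq:ineq} with $a\equiv1$ for small $\gamma>0$.
\end{remark}

\subsection{A criterion for non-uniqueness}

Both sharpness theorems rest on the next lemma. Its hypothesis says that most of the curvature sits on a set of small harmonic measure.

\begin{lemma}\label{lem:many}
Let $u,k\in C^\infty(\D)$ with $\Delta u\ge0$ and $k>0$, and suppose that $P:=\G(ke^{2u})\le1$. Let $Q:\D\to[0,\infty]$ be continuous and superharmonic, with $Q\ge1$ on $\supp\Delta u$ and $\inf(Q+7P)<1$. Then there is a smooth metric $\lambda(z)\,|dz|$ on $\D$ with
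$$e^{u-1}\le\lambda\le e^u,\qquad\kappa_\lambda=-k-\lambda^{-2}\Delta u,$$
and there are infinitely many smooth metrics $\mu>\lambda$ with $\kappa_\mu\equiv\kappa_\lambda$.
\end{lemma}

\begin{proof}
We use sub- and supersolutions twice. Each time we solve the Dirichlet problem on $|z|<R$ with the constant supersolution as boundary value. By the comparison principle these solutions decrease as $R\uparrow1$ and stay above the subsolution, so they converge to a solution on $\D$.

The equation $\Delta\varphi=ke^{2u+2\varphi}$ has the subsolution $-P$ and the supersolution $0$. Let $\varphi$ be a solution between them. Then $\lambda:=e^{u+\varphi}$ has the stated properties.

The metric $\lambda e^w$ has the same curvature as $\lambda$ if and only if
\begin{equation}\label{eq:same}
\Delta w=|\kappa_\lambda|\lambda^2(e^{2w}-1).
\end{equation}
For $0<\theta\le1$ put $w_-:=\theta\max\{1-Q-7P,0\}$. Then $w_-\not\equiv0$ and $w_-\le\theta$. On the open set $\{w_->0\}$ we have $\Delta u=0$, and hence $|\kappa_\lambda|\lambda^2\le ke^{2u}$. Since $e^{2\theta}-1\le7\theta$, we get on this set
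$$\Delta w_-\ge7\theta\,ke^{2u}\ge|\kappa_\lambda|\lambda^2(e^{2w_-}-1)$$
in the sense of distributions. So $w_-$ is a subsolution of \eqref{eq:same}, and $\theta$ is a supersolution. We obtain a solution with $w_-\le w\le\theta$, which is positive by the strong maximum principle. Letting $\theta\to0$ produces infinitely many different solutions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Asharp}}

We start from a complete pseudometric $|h(z)|\,|dz|$ given by a lacunary series, and we smooth it in tiny disks around the zeros of $h$. The use of holomorphic functions whose derivative is large on a sequence of barriers to force completeness goes back to Jones \cite{Jon}. In this subsection $C$ denotes absolute constants.

\smallskip\noindent\emph{Step 1: the scales.}
Let $0<c\le\sqrt{a(0)}$; this number will be fixed in Step 4. Starting from $r_0:=0$ and $L_0:=L(0)$, define
$$\eps_n:=\frac c{\sqrt{a(r_n)L_n}},\qquad r_{n+1}:=r_n+\eps_n,\qquad L_{n+1}:=\min\{2L_n,L(r_{n+1})\}.$$
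Then $L_n\le L(r_n)$ and $L_n\le L_{n+1}\le2L_n$. By \eqref{eq:ab} we have $\eps_n\le1+r_n$, and hence
$$a(r_n)\le4a(r_{n+1}),\qquad\tfrac12\le\eps_{n+1}/\eps_n\le2 .$$
Moreover $r_n\to\infty$, for otherwise $L_n$ would be bounded and $\eps_n$ would be bounded below.

For each $n\ge1$, either $L_n=2L_{n-1}$, or $L_n=L(r_n)$ and
$$\frac1{L_n}=\frac{\eps_n}c\sqrt{\frac{a(r_n)}{L(r_n)}}\le\frac2c\int_{r_{n-1}}^{r_n}\sqrt{\frac aL}\,dr .$$
With $I:=I(a,b)$ it follows that
\begin{equation}\label{eq:sums}
\sum_n\frac1{L_n}\le1+\frac{4I}c,\qquad\sum_na(r_n)\eps_n^2\le c^2+4Ic .
\end{equation}

\smallskip\noindent\emph{Step 2: the lacunary series.}
Let $m_n:=100^n$ and
$$h(z):=1000\sum_{n=0}^\infty\eps_nm_nz^{m_n-1},\qquad A_n:=\{z:\ 1\le m_n\log(1/|z|)\le2\}.$$
On $A_n$ the $n$-th term dominates, because $e^{-2}-\sum_{j\ge1}50^{-j}-\sum_{j\ge1}200^je^{-100^j}>\frac1{10}$. Thus
\begin{equation}\label{eq:hlow}
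|h|\ge100\,\eps_nm_n\quad\text{on }A_n .
\end{equation}
In the same way, $h$ has no zeros in $|z|\le1/e$, and for each $\sigma>0$ there is a constant $C_\sigma$ depending only on $\sigma$ with
\begin{equation}\label{eq:hup}
|h(z)|\le C_\sigma\,\eps_nm_n\quad\text{if }m_n\log(1/|z|)\ge\sigma .
\end{equation}
Let $t_n:=\exp(-3/(2m_n))$, so that the circle $|z|=t_n$ runs through the middle of $A_n$. Put $S_0:=\{|z|<t_1\}$ and $S_n:=\{t_n\le|z|<t_{n+1}\}$ for $n\ge1$.

Each $z_0\in S_n$ lies within bounded hyperbolic distance of a point $z_1\in A_n$. By \eqref{eq:hup}, $h/(\eps_nm_n)$ is bounded on hyperbolic disks of fixed radius about $z_1$, and by \eqref{eq:hlow} it is bounded below at $z_1$. So Jensen's formula bounds the number of its zeros in such disks. After dividing out these zeros, Harnack's inequality bounds the quotient from below. Hence there is an absolute constant $N$ such that the disk $|z-z_0|<10^{-3}/m_n$ contains at most $N$ zeros $\zeta_i$ of $h$, counted with multiplicity, and
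\begin{equation}\label{eq:factor}
|h(z)|\ge C^{-1}\eps_nm_n\prod_i\big(m_n|z-\zeta_i|\big)\quad\text{for }|z-z_0|\le10^{-4}/m_n .
\end{equation}
In particular, $S_n$ contains at most $Cm_n$ zeros of $h$.

\smallskip\noindent\emph{Step 3: smoothing.}
Put $\eta:=1/(4N+4)$ and $\delta_n:=10^{-4}e^{-\eta L_n}/m_n$. Fix a smooth radial function $\psi\ge0$ of integral $1$ with support in $\D$, and let $\psi_\delta(z):=\delta^{-2}\psi(z/\delta)$. Define
$$u:=\psi_{\delta_n}*\log|h|\quad\text{on }S_n .$$
Since $\log|h|$ is harmonic in $A_n$, we have $u=\log|h|$ near each circle $|z|=t_n$. So $u$ is smooth and subharmonic on $\D$, and $u\ge\log|h|$. The support of $\Delta u$ lies in the union of the disks $|z-\zeta|\le\delta_n$, where $\zeta\in S_n$ and $h(\zeta)=0$. By \eqref{eq:hup} and \eqref{eq:factor}, we have on $S_n$
$$C^{-1}\eps_nm_n(m_n\delta_n)^N\le e^u\le C\eps_nm_n,\qquad\Delta u\le C\delta_n^{-2}.$$
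Therefore
\begin{equation}\label{eq:curv}
e^{-2u}\Delta u\le C\eps_n^{-2}e^{L_n/2}=Cc^{-2}a(r_n)L_ne^{L_n/2}\quad\text{on }S_n .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Choose $k\in C^\infty(\D)$ with $a(r_n)\le k\le4a(r_n)$ on $S_n$. By \eqref{eq:G} and \eqref{eq:sums},
$$P=\G(ke^{2u})\le C\sum_na(r_n)\eps_n^2\le C(c^2+4Ic).$$
We fix $c$ so small that $P\le1$. Next let
$$Q:=\sum_n\frac1{\eta L_n}\sum_{\zeta\in S_n,\ h(\zeta)=0}G(\cdot,\zeta).$$
Since $G(0,\zeta)\le1/m_n$ for the zeros in $S_n$, we have $Q(0)\le C\sum_n1/L_n<\infty$. If $|z-\zeta|\le\delta_n$, then $G(z,\zeta)\ge\log((1-|\zeta|)/\delta_n)\ge\eta L_n$. So $Q\ge1$ on $\supp\Delta u$. Finally $Q+7P$ is a Green potential, so its infimum is $0$.

Let $\lambda$ and $\mu$ be metrics provided by Lemma \ref{lem:many}. The annulus $A_n$ has width at least $e^{-2}/m_n$, and $\lambda\ge|h|/e$. By \eqref{eq:hlow}, each path crossing $A_n$ has $\lambda$-length at least $\eps_n$. Hence $r\ge r_n$ on $S_n$. In particular $\lambda$ is complete, and so is every $\mu>\lambda$.

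On $S_n$ we have $\kappa_\lambda\le-a(r_n)\le-a(r)$. Since $L_n\to\infty$ by \eqref{eq:sums}, estimate \eqref{eq:curv} shows that for large $n$
$$|\kappa_\lambda|\le a(r_n)e^{L_n-2}\le b(r_n)\le b(r)\quad\text{on }S_n .$$
This proves Theorem \ref{thm:Asharp}.\qed

\subsection{Proof of Theorem \ref{thm:B}}

The following lemma belongs to a circle of results on short paths for subharmonic functions which goes back to Huber \cite{Hub}. The idea of climbing in steps controlled by harmonic measure is taken from Lewis, Rossi and Weitsman \cite{LRW}.

\begin{lemma}\label{lem:path}
Let $v\ge0$ be continuous and subharmonic on $\D$ with $v\not\equiv0$, and let $0<\alpha<1$. Then there is a path $\gamma$ in $\{v>0\}$ which leaves every compact subset of $\D$ and satisfies
$$\int_\gamma e^{-\alpha v}\lambda_\D^\alpha\,|dz|<\infty .$$
\end{lemma}

\begin{proof}
Put $\delta:=1/C_H$. Let $x\in\D$ with $m:=v(x)>0$, and let $\Omega$ be the component of $\{v<(1+\delta)m\}$ which contains $x$. By the maximum principle $\Omega$ is simply connected. Let $\phi:\D\to\Omega$ be conformal with $\phi(0)=x$. We apply \eqref{eq:hall} to $g=(1+\delta)m-v\circ\phi$ with $t=m/2$. It shows that $v\circ\phi\ge m/2$ on the radius of argument $\theta$ for all $\theta$ outside a set of measure at most $2$.

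Let $T(z):=(z-x)/(1-\bar xz)$. By Schwarz's lemma, $z=\phi(\zeta)$ satisfies
$$1-|\zeta|^2\le1-|T(z)|^2=(1-|z|^2)|T'(z)| .$$
The mean of $|T'|$ over each circle $|z|=\rho$ is at most $1$, and hence so is the mean of $|T'|^\alpha$. Therefore
$$\int_\D|\phi'|^2\lambda_\D(\phi)^{2\alpha}(1-|\zeta|^2)^\alpha\,dA(\zeta)\le\int_\D\lambda_\D^\alpha\,|T'|^\alpha\,dA\le\frac\pi{1-\alpha} .$$
The Cauchy--Schwarz inequality now gives $\int_\D|\phi'|\lambda_\D(\phi)^\alpha\,dA\le\pi/(1-\alpha)$. For $|\zeta|\le1/2$ the integrand is at most $4/3$, by the Schwarz--Pick lemma. Hence
$$\int_0^1|\phi'(\rho e^{i\theta})|\,\lambda_\D(\phi(\rho e^{i\theta}))^\alpha\,d\rho\le C_\alpha:=1+\frac4{1-\alpha}$$
for all $\theta$ outside a set of measure at most $\pi/2$.

Choose $\theta$ outside both exceptional sets. The image of this radius is a path from $x$ on which $v\ge m/2$ and whose $\lambda_\D^\alpha$-length is at most $C_\alpha$. It converges to a point of $\partial\Omega$. If this point lies on $\partial\D$, we stop. Otherwise $v=(1+\delta)m$ there, and we repeat the construction from this point.

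If the process never stops, then $v\to\infty$ along the resulting path, which therefore leaves every compact set. In either case the integral is at most $C_\alpha\sum_{j\ge0}\exp(-\alpha(1+\delta)^jm/2)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\pi:\D\to X$ be a universal covering with $\pi(0)=q$. The pullback of $\lambda$ is complete, and $\dd_X(\pi(z),q)\le\dd_\D(z,0)$. So we may assume that $X=\D$ and $q=0$. With $\Phi$ as in Remark \ref{rem:eucl}, the function $u:=\log\lambda$ satisfies $\Delta u\le(4+\Phi(|z|))e^{2u}$.

We first show that $u$ is bounded below. By \eqref{eq:Phi} there is a bounded radial function $V\le0$ of class $C^2$ with $\Delta V=4+\Phi(|z|)$. Where $u<V$ we have $e^{2u}\le1$ and hence $\Delta(V-u)\ge0$. So $v:=\max\{V-u,0\}$ is subharmonic, and $\lambda\le e^{-v}$ on $\{v>0\}$. If $v\not\equiv0$, Lemma \ref{lem:path} contradicts the completeness of $\lambda$. Thus $u\ge V\ge-C_0$ for some $C_0>0$.

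Now suppose that $w=\log(\mu/\lambda)$ has a value $w(x)=2c>0$. Choose $A>0$ so large that $A(e^{2c}-1)\ge1$ and $u(x)+C_0<Ac$. Put
$$v:=\max\Big\{w-c-\frac{u+C_0}A,\ 0\Big\}.$$
Then $v(x)>0$. On $\{v>0\}$ we have $w>c$. With $k=-\kappa_\mu$ we have $\Delta u\le k\lambda^2$, so \eqref{eq:w} gives
$$\Delta v\ge k\lambda^2\big(e^{2c}-1-1/A\big)\ge0\quad\text{on }\{v>0\}.$$
Hence $v$ is subharmonic on $\D$.

By Ahlfors' lemma, $u+w=\log\mu\le\log\lambda_\D$. On $\{v>0\}$ we also have $w\ge v+u/A$. Therefore
$$\lambda\le e^{-\alpha v}\lambda_\D^\alpha\quad\text{on }\{v>0\},\qquad\alpha:=\frac A{A+1}<1 .$$
Once more Lemma \ref{lem:path} contradicts the completeness of $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Bsharp}}

Now the function $\Phi$ of Remark \ref{rem:eucl} is nondecreasing and the integral in \eqref{eq:Phi} diverges. We need an elementary fact of Keller--Osserman type.

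\begin{lemma}\label{lem:ode}
Let $f\ge0$ be smooth and nonincreasing on $(0,\infty)$, with $f=0$ on $[v_0,\infty)$ and $\int_0^{v_0}tf(t)\,dt=\infty$. Let $0<v_0<\tau$. Then there is a smooth, convex, nonincreasing function $\Psi$ on $[0,\infty)$ which vanishes on a neighborhood of $[v_0,\infty)$ and satisfies
$$\Psi''\le fe^{2\Psi},\qquad|\Psi'|\le v_0fe^{2\Psi}\quad\text{on }(0,\infty),\qquad\int_0^{v_0}te^{2\Psi(t)}\,dt=\tau^2 .$$
\end{lemma}

\begin{proof}
Solve $Y''=fe^{2Y}$ towards the left, starting from $Y=0$ on $[v_0,\infty)$. Let $(t_*,\infty)\subseteq(0,\infty)$ be the maximal interval of existence. We claim that $t_*>0$.

Suppose that $t_*=0$, and put $\beta(t):=t^2f(t)e^{2Y(t)}$. On $(0,t)$ we have $Y''\ge f(t)e^{2Y}$. Comparison with the solution $s\mapsto Y(t)-\log\cos\big(\sqrt{f(t)}\,e^{Y(t)}(t-s)\big)$ of the corresponding equation shows that $\beta(t)\le\pi^2/4$. Also $Y(t/2)-Y(t)\ge\beta(t)/8$. Hence
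$$e^{-2Y(t)}-e^{-2Y(t/2)}\ge e^{-2Y(t)}\beta(t)/8=t^2f(t)/8 .$$
Summation over $t=2^{-n}$ contradicts $\int_0^{v_0}tf\,dt=\infty$.

Thus $Y$ blows up at $t_*>0$. From $(Y')^2\le f(t_*)e^{2Y}$ we get $e^{-Y(t)}\le\sqrt{f(t_*)}\,(t-t_*)$. So $\int_0^{v_0}te^{2Y(t+\sigma)}\,dt$ tends to $\infty$ as $\sigma\downarrow t_*$, and it equals $v_0^2/2<\tau^2$ for $\sigma=v_0$. Choose $\sigma$ so that it equals $\tau^2$, and put $\Psi(t):=Y(t+\sigma)$. The two inequalities follow because $f$ and $\Psi$ are nonincreasing.
\end{proof}

Call a function $u\in C^\infty(\overline\D)$ \emph{admissible} if $\Delta u$ is nonnegative and has compact support in $\D$. The next lemma adds a barrier near $\partial\D$ and places the new curvature on a set of small harmonic measure.

\begin{lemma}\label{lem:step}
Let $u$ be admissible and let $\tau,\eta\in(0,1)$. For every $R<1$ close enough to $1$ there are an admissible function $u^*$ and a positive harmonic function $Q$ on $\D$ such that:
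\begin{itemize}
\item[(i)] $|u^*-u|\le\eta$ and $\Delta u^*=\Delta u$ on $\{|z|\le R\}$;
\item[(ii)] $\Delta u^*\le e^{-4}\Phi(|z|)e^{2u^*}$ on $\{R\le|z|<1\}$;
\item[(iii)] $Q(0)\le\eta$, and $Q\ge1$ on $\supp\Delta u^*\cap\{|z|\ge R\}$;
\item[(iv)] every path from $|z|=R$ to $\partial\D$ has $e^{u^*}$-length at least $\tau/8$;
\item[(v)] $\G(1_{\{|z|>R\}}e^{2u^*})\le60\tau^2$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a harmonic barrier along most of the circle.}
Let $\Pi$ be a conformal map of $\D$ onto a smoothly bounded Jordan domain in the right half-plane, with $\Pi(0)=1$. We require that $\re\Pi=0$ on an open arc $\Gamma\subset\partial\D$ whose complement has length less than $\eta$. A large half-disk with rounded corners will do. The map $\Pi$ is smooth on $\overline\D$, and $\Pi'\ne0$ there.

For a large integer $N$ define $\Lambda>1$ by $e^\Lambda=\tau N\Lambda$, so $\Lambda\sim\log N$. Put $y(z):=\re\Pi(z^N)\ge0$, let $H$ be the harmonic function with boundary values $(1-y)u$, and define
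\begin{equation}\label{eq:u1}
u_1:=u-H+\Lambda(1-y)+\log|\Pi'(z^N)|-y\log|\Pi'(0)| .
\end{equation}
Then $u_1-u$ is harmonic and smooth up to $\partial\D$. Since $1-\re\Pi$ has mean zero on $\partial\D$, we have $H\to0$ locally uniformly in $\D$ as $N\to\infty$. Hence $u_1-u\to0$ locally uniformly.

Moreover $H-(1-y)u\to0$ uniformly on $\overline\D$. Indeed, this difference at $z$ is the Poisson integral of $(1-y)(u-u(z))$. It is small near $\partial\D$, uniformly in $N$, and it tends to $0$ on compact sets. Thus
$$u_1=\Lambda+\log|\Pi'(z^N)|-y\,\big(\Lambda-u+\log|\Pi'(0)|\big)+o(1)$$
uniformly on $\overline\D$, and for large $N$ we get
\begin{equation}\label{eq:two}
\tfrac12\tau N\Lambda|\Pi'(z^N)|e^{-2\Lambda y}\le e^{u_1}\le2\tau N\Lambda|\Pi'(z^N)|e^{-\Lambda y/2}.
\end{equation}
Note that $|\nabla y|=N|z|^{N-1}|\Pi'(z^N)|$. We estimate the Green potential of $e^{2u_1}$ on three sets, using \eqref{eq:G}.
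\begin{itemize}
\item Where $|z|^N\ge1/2$, \eqref{eq:two} gives $e^{2u_1}\le16\tau^2\Delta(e^{-\Lambda y})$. This set contributes at most $16\tau^2$.
\item Where $1/\Lambda\le|z|^N\le1/2$, we have $y\ge\gamma$ for some $\gamma=\gamma(\Pi)>0$, and $1-|z|\le(\log\Lambda)/N$. This set contributes $O\big(\Lambda^2(\log\Lambda)^2e^{-\gamma\Lambda}\big)$, which tends to $0$.
\item Where $|z|^N\le1/\Lambda$, \eqref{eq:u1} gives $e^{2u_1}\le C(u,\Pi)$, independently of $N$. The part of this set with $|z|>R$ contributes at most $C(u,\Pi)(1-R)^2$.
\end{itemize}
Now let $R$ be so close to $1$ that the last quantity is at most $\tau^2$ and $\supp\Delta u\subset\{|z|<R\}$. Then fix $N$ so large that \eqref{eq:two} holds and
\begin{equation}\label{eq:pot1}
\G(1_{\{|z|>R\}}e^{2u_1})\le18\tau^2,
\end{equation}
and that $|u_1-u|\le\eta/2$ and $e^{-2\Lambda y}\le1/2$ on $\{|z|\le R\}$.

The compact set $J:=\{\zeta\in\partial\D:\zeta^N\notin\Gamma\}$ has length less than $\eta$, and $y=0$ on $\partial\D\setminus J$. By \eqref{eq:two}, $e^{u_1}\ge\frac\tau4|\nabla e^{-2\Lambda y}|$. So every path from $|z|=R$ to $\partial\D\setminus J$ has $e^{u_1}$-length at least $\tau/8$.

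\smallskip\noindent\emph{Step 2: closing the gaps.}
Let $v_2$ be the Poisson integral of a smooth nonnegative function on $\partial\D$ with zero set $J$, scaled so that $|\nabla v_2|\le\frac14\min_{\overline\D}e^{u_1}$. Put
$$v:=e^{u_1}(1-|z|)-B(1-|z|)^2+v_2 .$$
If $B$ is large, there are a closed annulus $A=\{R'\le|z|\le1\}$ with $R'>R$ and a number $\beta>0$ such that
\begin{equation}\label{eq:v}
\Delta v\le0,\qquad v\ge\beta(1-|z|),\qquad\tfrac12e^{u_1}\le|\nabla v|\le2e^{u_1}\qquad\text{on }A .
\end{equation}
The zero set of $v$ in $A$ is $J$. Let $Q$ be twice the harmonic measure of an open neighborhood of $J$ in $\partial\D$ of length less than $2\eta$, so $Q(0)\le\eta$. Choose $0<v_0<\min\{\tau,\beta(1-R')\}$ so small that $Q\ge1$ on $W\cap\D$, where $W:=\{z\in A:v(z)\le v_0\}$. The set $W$ does not meet the circle $|z|=R'$.

Put $C_1:=\max_A(|\nabla v|^2+|\Delta v|)$. Since \eqref{eq:Phi} fails, there is a function $f$ as in Lemma \ref{lem:ode} with
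$$C_1f(t)\le e^{-4}\big(\min\nolimits_{\overline\D}e^{2u_1}\big)\,\Phi(1-t/\beta)\qquad(0<t\le v_0).$$
Take $\Psi$ from that lemma. Let $\psi:=\Psi(v)$ on $W$ and $\psi:=0$ elsewhere, and put $u_2:=u_1+\psi\ge u_1$. Then $\psi\in C^\infty(\overline\D)$. On $W\cap\D$ we have $|z|\ge1-v/\beta$, and hence
\begin{equation}\label{eq:psi}
0\le\Delta\psi=\Psi''(v)|\nabla v|^2+\Psi'(v)\Delta v\le C_1f(v)e^{2\psi}\le e^{-4}\Phi(|z|)e^{2u_2}.
\end{equation}

A path from $|z|=R$ to $J$ passes within $W$ from $v=v_0$ to $v=0$. By \eqref{eq:v} its $e^{u_2}$-length is at least $\frac12\ell$, where $\ell:=\int_0^{v_0}e^\Psi\,dt$. Since $\Psi$ is nonincreasing, $te^{\Psi(t)}\le\ell$ on $[0,v_0]$. Therefore $\tau^2=\int_0^{v_0}te^{2\Psi}\,dt\le\ell^2$, and the length is at least $\tau/2$.

Let $\Theta(t):=\int_t^{v_0}(s-t)e^{2\Psi(s)}\,ds$. The function $\Theta(v)$ on $W$, extended by zero, is of class $C^{1,1}$ and takes values in $[0,\tau^2]$. It is subharmonic, because $\Theta'\le0$ and \eqref{eq:v} give
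$$\Delta\Theta(v)\ge e^{2\psi}|\nabla v|^2\ge\tfrac14e^{2u_2}\quad\text{a.e.\ on }W .$$
So $\G(1_We^{2u_2})\le4\tau^2$ by \eqref{eq:G}. Together with \eqref{eq:pot1} this yields $\G(1_{\{|z|>R\}}e^{2u_2})\le22\tau^2$.

\smallskip\noindent\emph{Step 3: restoring admissibility.}
Let $\chi$ be a smooth function with $0\le\chi\le1$ which equals $1$ near $\partial\D$. We choose it with support in so thin an annulus that $\G(\chi\Delta\psi)\le\eta/2$. Put $u^*:=u_2+\G(\chi\Delta\psi)$. Then
$$\Delta u^*=\Delta u+(1-\chi)\Delta\psi,\qquad u_2\le u^*\le u_2+\eta/2 .$$
Hence $u^*$ is admissible, and (i)--(v) follow from Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bsharp}]
Let $\tau\in(0,1)$ be small, and put $\tau_j:=\tau/j$ and $\eta_j:=2^{-j}/10$ for $j\ge1$. We start with the constant function $U_0:=\log\tau$. Applying Lemma \ref{lem:step} to $U_{j-1}$ with $\tau_j$, $\eta_j$ and a radius $R_j$, we obtain functions $U_j$ and $Q_j$. We choose the radii so that $R_j\uparrow1$. By (iv) and the boundedness of $U_j$, we can also arrange that every path from $|z|=R_j$ to $|z|=R_{j+1}$ has $e^{U_j}$-length at least $\tau_j/16$.

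By (i), the functions $U_j$ converge to a smooth subharmonic function $u$ on $\D$, and
$$|u-U_j|\le1/10,\qquad\Delta u=\Delta U_j\qquad\text{on }\{|z|\le R_{j+1}\}.$$
The metric $e^u|dz|$ is complete, because $\sum\tau_j=\infty$. By (ii), $\Delta u\le e^{-3}\Phi(|z|)e^{2u}$ on $\D$. By (v), $P:=\G(4e^{2u})\le C\tau^2$ with an absolute constant $C$, and we fix $\tau$ so that $P\le1/10$. By (iii), $Q:=\sum_jQ_j$ is a positive harmonic function with $Q(0)\le1/10$ and $Q\ge1$ on $\supp\Delta u$.

Thus Lemma \ref{lem:many} applies with $k\equiv4$. It gives infinitely many metrics with the same curvature $\kappa=-4-\lambda^{-2}\Delta u$. All of them are at least $e^{u-1}$ and hence complete, and $-4-\Phi(|z|)\le\kappa\le-4$.
\end{proof}

\section{Some questions}\label{sec:questions}

\subsection{}
The proof of Lemma \ref{lem:growth} is two-dimensional. It uses that a conformal change alters the curvature only through the Laplacian of the conformal factor.

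\begin{problem}
Does the Schwarz lemma with pointwise curvature comparison hold on complete K\"ahler manifolds of higher dimension whose Ricci curvature is at least $-\exp(Cr^2)$?
\end{problem}

\subsection{}
Theorems \ref{thm:A} and \ref{thm:B} include the interior case of equality, so a boundary version in the sense of \cite{BKR2} is the natural next step.

\begin{problem}
In the situation of these theorems, what is the optimal rate at which $\mu(z_n)/\lambda(z_n)\to1$ along one divergent sequence forces $\mu\equiv\lambda$?
\end{problem}

\subsection{}
Condition \eqref{eq:Ftest} is optimal for the disk, and therefore for the class of all hyperbolic surfaces. An individual surface may allow faster growth.

\begin{problem}
What is the exact condition on $F$ for the punctured disk, or more generally for a hyperbolic surface of finite type?
\end{problem}

\end{document}
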